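\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\CB{{\mathcal{B}}}
\def\CF{{\mathcal{F}}}
\def\CG{{\mathcal{G}}}
\def\CK{{\mathcal{K}}}
\def\CN{{\mathcal{N}}}
\def\CO{{\mathcal{O}}}
\def\CV{{\mathcal{V}}}
\def\CW{{\mathcal{W}}}
\def\CX{{\mathcal{X}}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\Id{\operatorname{Id}\nolimits}
\def\Dim{\operatorname{Dim}\nolimits}
\def\Ann{\operatorname{Ann}\nolimits}
\def\Rad{\operatorname{Rad}\nolimits}
\def\Tr{\operatorname{Tr}\nolimits}
\def\tr{\operatorname{tr}\nolimits}
\def\stmod{\operatorname{\mathbf{stmod}}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
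\def\wHH{{\widehat{\HHH}}}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Homul{\operatorname{\underline{Hom}}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\wExt{\widehat{\Ext}}
\def\hcem{\widehat{\mathcal{E}}}
\def\cemm{\widehat{\mathcal{E}}_{-}}

\title[Nilpotence Degree of Negative Cohomology]
{The Nilpotence Degree of the Negative Cohomology of a Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a module with no periodic summand over a finite group or
finite group scheme. We prove that the negative part of
$\wExt^*(M,M)$ has nilpotence degree at most $\lambda(d_1+\dots+d_c)$.
Here $d_1,\dots,d_c$ are the degrees of a system of parameters for $M$,
and $\lambda\le\Dim M$ is the Loewy length of its stable endomorphism
ring modulo torsion. With $d_1=\dots=d_c=d$, the bound is attained for
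all $c\ge2$, $d$ and $\lambda$. For a finite group of $p$-rank at least
two, the largest nilpotence degree of an indecomposable nonperiodic
module of dimension at most $n$ grows linearly with $n$, unless the
Sylow $p$-subgroup is a Klein four group, in which case it is bounded.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that $k$ is a field of characteristic $p>0$ and that $M$ is a
finitely generated $kG$-module, for $G$ a finite group. Benson and
Carlson \cite{BC} showed that the product of two elements of negative
degree in $\wHH^*(G,k)$ is zero whenever $\HHH^*(G,k)$ has depth at
least two. There are versions of this for symmetric algebras in
\cite{BJO} and \cite{L}. In depth one the products need not vanish, but
the negative part of $\wHH^*(G,k)$ is still nilpotent if $G$ has
$p$-rank at least two (see \cite{BK} and the introduction of \cite{C}).
Carlson \cite[Theorem 5.5]{C} proved that the negative part of
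$\wExt^*_{kG}(M,M)$ is nilpotent for every indecomposable $M$ that is
neither projective nor periodic. His argument rests on Tate duality and
on an ideal $I^*$ of torsion elements. The bound that can be extracted
from it involves the top degree of $I^*$ and the dimensions of a range
of cohomology groups of $M$.

The subject of this paper is the nilpotence degree $\nu(M)$ of the
negative cohomology. Let $d_1,\dots,d_c$ be the degrees of a system of
parameters for $M$, and let $\lambda(M)$ be the Loewy length of
$\wExt^0_{kG}(M,M)/I^0$. Theorem \ref{thm:main} says that $\nu(M)$ is
finite precisely when $M$ has no periodic summand, and that then
\[
\nu(M)\ \le\ \lambda(M)\,(d_1+\dots+d_c)\ \le\ (d_1+\dots+d_c)\Dim M .
\]
No duality is used. The theorem holds for all finite group schemes and,
more generally, for self-injective algebras with finitely generated
cohomology. We also find that $(I^*)^c=0$ for every $M$.

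The linear dependence on the dimension is the correct one. In Theorem
\ref{thm:growth} we show that it is realized, up to a constant factor,
by indecomposable modules over every finite group of $p$-rank at least
two whose Sylow $p$-subgroup is not a Klein four group. For the
excluded groups $\nu$ is bounded on indecomposable nonperiodic modules.

The examples in the last section show that the first inequality is
sharp. For all $c\ge2$ and $d,L\ge1$ there is a module over a finite
group scheme in characteristic two having $c$ parameters of degree $d$,
with $\lambda(M)=L$ and $\nu(M)=cdL$. For an elementary abelian
$2$-group of rank $c$ the largest value of $\nu(M)$ with $\lambda(M)=L$
is exactly $cL$, and for $c\ge3$ an indecomposable module attains it.
In odd characteristic our examples come within $c^2$ of the bound. We
do not determine the exact maximum in that case, and we make no claim
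of sharpness when the degrees $d_i$ are unequal.

%%%%%%%%%%%%%  section 2
\section{Notation and definitions}\label{sec:notation}
Let $A$ be a finite dimensional self-injective algebra over a field
$k$. Modules are finitely generated. We write $[1]=\Omega^{-1}$ for the
shift of the stable category $\stmod(A)$, so that
$\wExt^n_A(X,Y)=\Homul_A(X,Y[n])$. Products are compositions. A module
$X$ is \emph{periodic} if it is not projective and $X[n]\cong X$ in
$\stmod(A)$ for some $n>0$.

We assume that there is a graded commutative noetherian $k$-algebra
$R=\sum_{n\ge0}R^n$, with $R^0$ finite dimensional, that acts centrally
on $\stmod(A)$ in such a way that
\[
\sum_{n\ge0}\wExt^n_A(X,Y)\ \text{ is a finitely generated $R$-module
for all $X$ and $Y$.}
\]
A central action is a family of graded algebra maps
$R\to\wExt^*_A(X,X)$ that commute, up to the usual sign, with all
graded morphisms. If $A=kG$ for a finite group or a finite group scheme
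$G$, then $R=\HHH^*(G,k)$ has these properties \cite{FS}.

Fix a nonprojective module $M$. Let $\hcem^*=\wExt^*_A(M,M)$ and
$\cemm^*=\sum_{n<0}\hcem^n$, and let $\Ann(M)$ be the kernel of
$R\to\hcem^*$. Homogeneous elements $\zeta_1,\dots,\zeta_c\in R$ of
positive degree are \emph{parameters for $M$} if
$R/(\Ann(M),\zeta_1,\dots,\zeta_c)$ has finite dimension. The least
possible $c$ is the complexity of $M$. A homogeneous system of
parameters for $R$ serves for all modules at once.

As in \cite[Section 3]{C}, let $I^*$ be the ideal of those
$\mu\in\hcem^*$ such that $R^n\mu=0$ for all large $n$. By finite
generation it is equivalent to ask that $\hcem^n\mu=0$ for all large
$n$. So $I^*$ does not depend on $R$, or on a coalgebra structure.

\begin{defi}
The number $\nu(M)$ is the least $n\ge1$ with $(\cemm^*)^n=0$, and is
$\infty$ if there is none. The number $\lambda(M)$ is the least $n\ge1$
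with $(\Rad\hcem^0)^n\subseteq I^0$.
\end{defi}

The submodules $(\Rad\End_A(M))^iM$ decrease strictly until they reach
zero. Hence $\lambda(M)$ is at most the composition length of $M$.

%%%%%%%%%%%%%  section 3
\section{A bound on the nilpotence degree}\label{sec:bound}
In this section $\zeta_1,\dots,\zeta_c$ are parameters for $M$, of
degrees $d_1,\dots,d_c$. The plan is to deal with the parameters one at
a time. The first lemma makes this possible. Its proof uses the
familiar construction of Koszul objects, for which see \cite{BIK}.

\begin{lemma}\label{lem:koszul}
Suppose that $\mu_1,\dots,\mu_c\in\hcem^*$ are homogeneous and that
each $\mu_j$ is annihilated by a power of $\zeta_j$. Then
$\mu_c\cdots\mu_1=0$.
\end{lemma}

\begin{proof}
Say that a homogeneous $\theta\in R$ is nilpotent on $X$ if its image
in $\wExt^*_A(X,X)$ is nilpotent. By the long exact sequence, an
element that is nilpotent on two terms of a triangle is nilpotent on
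the third. For the same reason $\theta^2$ is zero on the cone of
$\theta:X[-\deg\theta]\to X$.

We construct modules $X_j$ and graded maps $f_j:M\to X_j$ and
$g_j:X_j\to M$, such that $g_jf_j=\mu_j\cdots\mu_1$ and such that
$\zeta_1,\dots,\zeta_j$ and all homogeneous elements of $\Ann(M)$ are
nilpotent on $X_j$. Begin with $X_0=M$ and the identity maps. Given
$X_j$, choose a power $\theta$ of $\zeta_{j+1}$ that annihilates
$\mu_{j+1}$, and form the triangle
\[
X_j[-\deg\theta]\xrightarrow{\ \theta\ }X_j\xrightarrow{\ \iota\ }
X_{j+1}\longrightarrow X_j[1-\deg\theta].
\]
By centrality $\mu_{j+1}g_j\theta=0$. So $\mu_{j+1}g_j=g_{j+1}\iota$
for some $g_{j+1}$, and we put $f_{j+1}=\iota f_j$.

Because $R$ is noetherian, $\Ann(X_c)$ contains a power of the ideal
$(\Ann(M),\zeta_1,\dots,\zeta_c)$, and so it has finite codimension.
By finite generation $\Ext^n_A(X_c,A/\Rad A)=0$ for large $n$. Thus
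$X_c$ has finite projective dimension and is projective. Hence
$g_cf_c=0$.
\end{proof}

An immediate consequence is a strengthening of \cite[Theorem 5.3]{C}.

\begin{cor}\label{cor:I}
If $M$ has complexity $c$, then $(I^*)^c=0$.
\end{cor}

\begin{lemma}\label{lem:rad}
Suppose that $M$ has no periodic direct summand. If $\zeta\in R^n$ with
$n>0$, then $\zeta\hcem^{-n}\subseteq\Rad\hcem^0$.
\end{lemma}

\begin{proof}
The subspace $\zeta\hcem^{-n}$ is an ideal of the finite dimensional
algebra $\hcem^0$. If it is not in the radical, then it contains a
nonzero idempotent $e=\zeta\mu$. Then $e=\zeta(e\mu e)$, so $\zeta$ is
invertible on the summand of $M$ defined by $e$. That summand is
periodic.
\end{proof}

Let $\CN^*=\cemm^*+\Rad\hcem^0+I^*$. The counting in the next proof is
taken from the proof of \cite[Theorem 5.4]{C}, where it is applied to
one particular element $\zeta$.

\begin{prop}\label{prop:one}
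Suppose that $M$ has no periodic direct summand, and let
$\zeta\in R^d$ with $d>0$. Then every product of $d\lambda(M)$
homogeneous elements of $\CN^*$ is annihilated by a power of $\zeta$.
\end{prop}

\begin{proof}
Let $L=\lambda(M)$ and let the product be $\gamma_1\cdots\gamma_{dL}$.
There is nothing to prove if a factor is in $I^*$. So we may assume
that each $\gamma_i$ is in $\cemm^*$ or in $\Rad\hcem^0$. Among the
$dL+1$ integers $\deg\gamma_1+\dots+\deg\gamma_i$, for $0\le i\le dL$,
some $L+1$ are congruent modulo $d$. Let their indices be
$i_0<\dots<i_L$. For $1\le j\le L$ the element
$\mu_j=\gamma_{i_{j-1}+1}\cdots\gamma_{i_j}$ has degree $-dn_j$ with
$n_j\ge0$.

We have $\zeta^{n_j}\mu_j\in\Rad\hcem^0$. For $n_j>0$ this is Lemma
\ref{lem:rad}, while for $n_j=0$ all factors of $\mu_j$ are in
$\Rad\hcem^0$. Consequently
\[
\zeta^{n_1+\dots+n_L}\mu_1\cdots\mu_L\in(\Rad\hcem^0)^L\subseteq I^0.
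\]
So a power of $\zeta$ annihilates $\mu_1\cdots\mu_L$, and with it the
whole product.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ and $R$ be as in Section \ref{sec:notation}, and let $M$ be a
nonprojective module with parameters of degrees $d_1,\dots,d_c$. Then
$\cemm^*$ is nilpotent if and only if $M$ has no periodic direct
summand. In that case every product of $\lambda(M)(d_1+\dots+d_c)$
elements of $\CN^*$ is zero. In particular,
\[
\nu(M)\le\lambda(M)\,(d_1+\dots+d_c).
\]
\end{thm}

\begin{proof}
If $X$ is a periodic summand, then an isomorphism $X\to X[-n]$ gives an
element of $\cemm^*$ that is not nilpotent. Suppose that there is no
such summand. Write a product of $\lambda(M)\sum d_j$ homogeneous
elements of $\CN^*$ as $\mu_c\cdots\mu_1$, where $\mu_j$ has
$d_j\lambda(M)$ factors. Now apply Proposition \ref{prop:one} and Lemma
\ref{lem:koszul}.
\end{proof}

For example, if $M$ is simple and is neither projective nor periodic,
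then any product of $d_1+\dots+d_c$ elements of negative degree is zero.

%%%%%%%%%%%%%  section 4
\section{Growth with the dimension}\label{sec:growth}
Here $k$ has characteristic $p$ and $G$ is a finite group of $p$-rank
at least two. Let $\nu_G(n)$ be the maximum of $\nu(M)$ over the
indecomposable $kG$-modules of dimension at most $n$ that are neither
projective nor periodic. To bound it from below we use a family of
modules whose generic member is periodic, and we truncate the family at
a member that is not.

Assume for now that the Sylow $p$-subgroup of $G$ is not a Klein four
group. If $p$ is odd, let $H$ be an elementary abelian subgroup of
order $p^2$. If $p=2$, let $H$ be a subgroup of order $8$ containing a
four group $E$. We define a $k[t]H$-module $F$, free over $k[t]$. For
group elements $x,y,z$ write $X=x-1$, $Y=y-1$ and $Z=z-1$.
\begin{enumerate}
\item If $p$ is odd and $H=\langle x,z\rangle$, then
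\[
F=k[t,X,Z]/(XZ,\ Z^2,\ X^{p-1}-tZ),
\]
with basis $1,X,\dots,X^{p-2},Z$.
\item If $H$ is dihedral or is $\bZ/4\times\bZ/2$, choose generators
$x\in E$ and $z\notin E$. Then $F=k[t,X,Z]/(Z^2,\ X-tZ)$, with basis
$1,Z$. The Frattini subgroup of $H$ acts trivially.
\item If $H=\langle x,y,z\rangle\cong(\bZ/2)^3$, then
\[
F=k[t,X,Y,Z]/(X^2,\ Y^2,\ Z^2,\ XZ,\ YZ,\ XY-tZ),
\]
with basis $1,X,Y,Z$.
\end{enumerate}
For $n\ge2$ let $M_n=F/t^nF$. Let $\CX$ be the class of direct summands
of direct sums of $kH$-modules induced from proper subgroups. It
contains the projective modules and is closed under shifts.

\begin{lemma}\label{lem:Mn}
The module $M_n$ is indecomposable and has complexity at least two.
There is a ring homomorphism $\rho:\End_{kH}(M_n)\to k[t]/(t^n)$ with
$\rho(t)=t$, which sends every map that factors through a module in
$\CX$ into $(t^{n-1})$.
\end{lemma}

\begin{proof}
In each case $\Rad M_n$ is the kernel of $Z$, and
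$M_n/\Rad M_n\cong k[t]/(t^n)$. An endomorphism of $M_n$ commutes with
$Z$, and also with $tZ$, since that is the action of $X^{p-1}$ or of
$XY$. So the map that it induces on $M_n/\Rad M_n$ commutes with $t$.
This defines $\rho$. The kernel of $\rho$ is nilpotent, and hence $M_n$
is indecomposable.

For the complexity we use rank varieties \cite{C2}, extending the field
if necessary. In case (1), $(aX+bZ)^{p-1}=a^{p-1}tZ$ has rank less than
$n=\Dim M_n/p$. In case (2), $\Rad(kE)$ maps $M_n$ into $tZM_n$, which
has dimension $n-1<\Dim M_n/2$. In case (3), a linear combination of
$X,Y,Z$ maps $\Rad M_n$ into $tZM_n$, and so has rank at most
$2n-1<\Dim M_n/2$. Thus in each case there is an elementary abelian
subgroup of rank at least two, none of whose cyclic shifted subgroups
acts freely. So the complexity is at least two.

A map that factors through a module in $\CX$ is a sum of transfers
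$\Tr_U^H(f)$, with $U$ maximal in $H$ and $f\in\End_{kU}(M_n)$. For
$h\in H\setminus U$ and $m\in M_n$ we have
\[
\Tr_U^H(f)(m)=\sum_{i=0}^{p-1}h^{-i}f(h^im)\equiv f((h-1)^{p-1}m)
\pmod{\Rad M_n}.
\]
If $z\in U$, then $f$ preserves the kernel $\Rad M_n$ of $Z$, and
$\rho(\Tr_U^Hf)=0$. If $z\notin U$, take $h=z$. For odd $p$ we get zero
again, because $Z^2=0$. For $p=2$, the subgroup $U$ contains an element
$g\in\{x,xz\}$. In case (2), $g-1$ acts as $tZ$ or $(1+t)Z$, and in
case (3), $(g-1)Y$ acts as $tZ$. So $tZM_n\subseteq(g-1)M_n$, and
therefore $f(tZM_n)\subseteq\Rad M_n$. This says that
$t\rho(\Tr_U^Hf)=0$.
\end{proof}

\begin{lemma}\label{lem:generic}
There is an integer $b\ge1$, independent of $n$, and there are
homogeneous $\alpha,\gamma\in\wExt^*_{kH}(M_n,M_n)$, such that
$\deg\alpha<0$ and $\alpha^j\gamma^j=t^{bj}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $K=k(t)$ and $F_K=K\otimes_{k[t]}F$. In case (1) this module is
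free over $\langle x\rangle$, and in case (3) it is free over
$\langle x,y\rangle$. In case (2) every involution outside the Frattini
subgroup acts freely on it. So each maximal elementary abelian subgroup
of $H$ has a subgroup of index $p$ that acts freely. Since complexity
is detected on elementary abelian subgroups \cite{AE}, $F_K$ has
complexity at most one. It is too small to be projective, so it is
periodic. Hence the ring
\[
K\otimes_{k[t]}\wHH^*(H,\End_{k[t]}(F))\cong\wExt^*_{KH}(F_K,F_K)
\]
has a unit of negative degree. Clearing denominators, we find
homogeneous $\alpha$ and $\gamma$ in $\wHH^*(H,\End_{k[t]}(F))$ such
that $\deg\alpha<0$ and $\alpha\gamma=t^bu(t)$, where $b\ge1$ and
$u(0)\ne0$. Reduce modulo $t^n$ and divide $\gamma$ by the unit $u(t)$.
As $t$ commutes with $\alpha$ and $\gamma$, the lemma follows.
\end{proof}

\begin{thm}\label{thm:growth}
Let $G$ be a finite group of $p$-rank at least two. If its Sylow
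$p$-subgroup is a Klein four group, then $\nu_G$ is bounded. Otherwise
there are constants $C_1,C_2>0$ such that
$C_1n\le\nu_G(n)\le C_2n$ for all $n\ge1$.
\end{thm}

\begin{proof}
Suppose that the Sylow subgroup $P$ is a Klein four group. The only
indecomposable $kP$-modules that are neither projective nor periodic
are the $\Omega^i(k)$ \cite[Section 4.3]{B}. So every such $kG$-module
is a shift of one of the finitely many summands of $k_P^{\uparrow G}$,
and shifting does not change $\nu$.

In the other case the upper bound is given by Theorem \ref{thm:main}.
For the lower bound let $N=M_n^{\uparrow G}$. By the Mackey formula,
$N_{\downarrow H}$ is the sum of a module in $\CX$ and of at most
$|G:H|$ conjugates of $M_n$. So we can write
\[
N=N_0\oplus N_1\oplus\dots\oplus N_r,\qquad r\le|G:H|,
\]
where the restriction of $N_0$ is in $\CX$, and for $i\ge1$ the module
$N_i$ is indecomposable and has a conjugate of $M_n$ as a summand of
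its restriction. By Lemma \ref{lem:Mn} these $N_i$ are neither
projective nor periodic. Let $e_i$ be the projection onto $N_i$.

Let $j=\lfloor(n-2)/b\rfloor$, and let
$\hat\alpha\in\wExt^*_{kG}(N,N)$ be induced from $\alpha$. If $\iota$
and $\pi$ are the inclusion and projection for the summand
$1\otimes M_n$ of $N_{\downarrow H}$, then
\[
t^{bj}=\pi\hat\alpha^j\iota\gamma^j=\sum_{i_0,\dots,i_j}
\pi\,e_{i_0}\hat\alpha e_{i_1}\cdots\hat\alpha e_{i_j}\,\iota\gamma^j.
\]
By Lemma \ref{lem:Mn}, $\rho$ induces a map from the stable
endomorphism ring of $M_n$ to $k[t]/(t^{n-1})$. This map annihilates
every term that involves $e_0$, but it does not annihilate $t^{bj}$.
Hence some product $e_{i_0}\hat\alpha e_{i_1}\cdots\hat\alpha e_{i_j}$
with all indices positive is not zero. Some index $i$ occurs in it
$s\ge(j+1)/r$ times. The $s-1$ segments between consecutive occurrences
are elements of negative degree in $\wExt^*_{kG}(N_i,N_i)$ with nonzero
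product. Therefore
\[
\nu(N_i)\ge s\ge\frac{n-1}{b\,|G:H|},\qquad\text{while}\qquad
\Dim N_i\le|G|\,n .
\]
As $\nu_G$ is positive and nondecreasing, this proves the theorem.
\end{proof}

%%%%%%%%%%%%%  section 5
\section{Examples}\label{sec:examples}
We now construct modules that attain the bound of Theorem
\ref{thm:main}. They come from vector bundles on $\bP=\bP^{c-1}_k$,
where $c\ge2$ and $k$ has characteristic $p$.

\subsection{Modules from vector bundles}
If $p=2$, let $\epsilon=1$ and let $m$ be any positive integer. If $p$
is odd, let $\epsilon=2$ and let $m$ divide $p-1$. Put $d=\epsilon m$.
Let $G$ be the group scheme
$\boldsymbol{\alpha}_p^c\rtimes\boldsymbol{\mu}_m$, the action being by
scalars. A $G$-module is a $\bZ/m$-graded module over
\[
B=k[X_1,\dots,X_c]/(X_1^p,\dots,X_c^p),
\]
where each $X_i$ has weight $-1$, and $\wExt^*_{kG}$ is the part of
weight zero in $\wExt^*_B$. Whenever $m$ divides $p-1$, the algebra
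$kG$ is also the group algebra of the finite group
$(\bZ/p)^c\rtimes\bZ/m$. For $m=1$ this group is elementary abelian.

We have $\Ext^*_B(k,k)=S\otimes\Lambda$, where
$S=k[\chi_1,\dots,\chi_c]$ and the $\chi_i$ have cohomological degree
$\epsilon$. Here $\Lambda=k$ if $p=2$, and otherwise $\Lambda$ is an
exterior algebra on $c$ generators of degree one. All the generators
have weight one. So, writing $S_t$ for the forms of degree $t$,
\[
\HHH^*(G,k)=\sum_{m\,\mid\,t+j}S_t\otimes\Lambda^j ,
\]
and $\chi_1^m,\dots,\chi_c^m$ are parameters of degree $d$ for every
module.

Let $P$ be the tensor product of the minimal resolutions of $k$ over
the algebras $k[X_i]/(X_i^p)$. The periodicity maps of the factors are
commuting chain maps $P\to P[\epsilon]$ that represent the $\chi_i$. In
a bounded complex of graded free $S$-modules, replace each $S(t)$ by
$P[\epsilon t]$ with its weights shifted by $t$, and take the total
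complex. This is an exact functor to the bounded derived category of
$G$-modules. It takes the Koszul complex to a perfect complex, since
the cone of each periodicity map is perfect. So it induces an exact
functor
\[
\Phi:D^b(\operatorname{coh}\bP)\longrightarrow\stmod(kG),
\]
with $\Phi(\CO)=k$ and with $\Phi(\CF(1))=\Phi(\CF)[\epsilon]$ up to a
shift of weights. For $p=2$ this is the correspondence of \cite{BGG}.
The construction by chain maps is that of Benson and Pevtsova \cite{BP}.

\begin{lemma}\label{lem:bgg}
The functor $\Phi$ and the action of $\Lambda$ give an isomorphism
\[
\sum_{i}\ \sum_{m\,\mid\,t+j}\Ext^i_{\bP}(\CF,\CG(t))\otimes\Lambda^j
\ \cong\ \wExt^*_{kG}(\Phi\CF,\Phi\CG),
\]
in which the indicated summand has degree $i+\epsilon t+j$. It respects
products up to sign. If $M$ is a nonzero direct sum of shifts of images
of vector bundles, then $I^*$ is the sum of the terms with $i>0$ for
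these bundles. Such an $M$ has complexity $c$ and no periodic summand.
\end{lemma}

\begin{proof}
It is enough to prove the isomorphism over $B$, with no condition on
$t+j$. The map is compatible, up to sign, with long exact sequences in
both variables, and the $\CO(t)$ generate the derived category. So we
may assume that $\CF=\CG=\CO$. The terms with $i=c-1$ then lie in
negative degrees, and in nonnegative degrees the map is the identity of
$S\otimes\Lambda$. Hence it is bijective for the pair $(\CO,\CO(l))$ in
all degrees at least $-\epsilon l$. Any given degree for $(\CO,\CO)$ is
now reached by applying the five lemma along the exact Koszul complex
$0\to\CO\to\CO(l)^c\to\dots\to\CO(cl)\to0$, with $l$ large.

For $M$ as stated, the terms with $i>0$ form an ideal. It is bounded
above in degree by Serre vanishing, and multiplication by $\chi_1^m$ is
injective on the quotient. So this ideal is $I^*$. The quotient has the
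same rate of growth as $S$, which gives the complexity. It is also
bounded below in degree, whereas a periodic summand would give elements
outside $I^*$ in arbitrarily low degrees.
\end{proof}

\subsection{A family of bundles}
For $0\le s\le c-1$, let $\CB_s=\Omega^s_{\bP}(s)$ be the twisted
bundle of $s$-forms. Thus $\CB_0=\CO$ and $\CB_{c-1}=\CO(-1)$, and the
Koszul complex breaks into exact sequences
\begin{equation}\label{eq:koszul}
0\longrightarrow\CB_s\longrightarrow\CO^{\binom cs}\longrightarrow
\CB_{s-1}(1)\longrightarrow0,\qquad 1\le s\le c-1.
\end{equation}
By Beilinson \cite{Be}, $\End(\CB_s)=k$ and $\Hom(\CB_s,\CB_{s'})=0$
for $s<s'$.

Choose a positive multiple $w$ of $m$, and let $q=(c-1)w$. Let
$f:\bP\to\bP$ be the finite flat map given by
$\chi_1^q,\dots,\chi_c^q$, and define
\[
\CV_s=(f^*\CB_s)(ws).
\]
Note that $\CV_0=\CO=\CV_{c-1}$. The pullback of \eqref{eq:koszul}
defines a class $\beta_s\in\Ext^1(\CV_{s-1},\CV_s(-cw))$. The product
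of these classes is represented by the Koszul complex on the
$\chi_i^q$, so it is the \v{C}ech class $\pm(\chi_1\cdots\chi_c)^{-q}$.
Thus, with $\omega=(\chi_1\cdots\chi_c)^{q-1}$,
\begin{equation}\label{eq:nonzero}
\omega\,\beta_{c-1}\cdots\beta_1\ne0\quad\text{in}\quad
\HHH^{c-1}(\bP,\CO(-c)).
\end{equation}

\begin{lemma}\label{lem:bundles}
Suppose that $0\le s,s'\le c-2$.
\begin{enumerate}
\item For $t<w$, the space $\Hom(\CV_s,\CV_{s'}(t))$ is $S_t\cdot\Id$
if $s=s'$ and is zero otherwise.
\item The bundle $\CV_s$ is generated by sections $e_1,e_2,\dots$ of
degree $g_s=q-ws$ that satisfy no nontrivial relation with coefficients
of degree less than $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $f_*\CO(l)$ is a sum of line bundles, with one $\CO(j)$ for
each monomial of degree $l-qj$ whose exponents are all less than $q$.
The space in (1) is $\Hom(\CB_s,\CB_{s'}\otimes f_*\CO(l))$ for
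$l=w(s'-s)+t<q$. So only twists $j\le0$ occur. Those with $j<0$
contribute nothing, because $\CB_{s'}(j)$ embeds in a sum of copies of
$\CB_{c-1}$. The twist $j=0$ does not occur if $s'<s$, and it
contributes nothing if $s'>s$. If $s'=s$ it contributes one copy of $k$
for each monomial of degree $t$.

For (2), pull back the sequence \eqref{eq:koszul} for $s+1$. The
relations with coefficients of degree $l$ form the space
$\Hom(\CB_0,\CB_{s+1}\otimes f_*\CO(l))$, which is zero for $l<q$.
\end{proof}

\subsection{Sharpness of the bound}

\begin{thm}\label{thm:sharp}
Let $G$, $c$ and $d$ be as above and let $L\ge1$.
\begin{enumerate}
\item If $p=2$, there is a $G$-module $M$ with no periodic summand such
that $\lambda(M)=L$ and $\nu(M)=cdL$.
\item If $p$ is odd and $dL>c$, there is a $G$-module $M$ with no
periodic summand such that $\lambda(M)\le L$ and $\nu(M)\ge cdL-c^2$.
\end{enumerate}
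In both cases $(I^*)^{c-1}\ne0$.
\end{thm}

\begin{proof}
Let $n=dL$ in the first case and $n=dL-c$ in the second. A product of
$L$ elements of positive degree in $\HHH^*(G,k)$ lies in the sum of the
$S_t\otimes\Lambda^j$ with $t+j\ge mL$. So if it is not zero, its
degree is at least $n$. Choose $w>n$, put $V_s=\Phi(\CV_s)$, and let
\[
M=\bigoplus_{s=0}^{c-2}\ \bigoplus_{a=0}^{n-1}V_s[a].
\]
By Lemmas \ref{lem:bgg} and \ref{lem:bundles}, $\hcem^0/I^0$ is a
product of $c-1$ copies of the ring of triangular $n\times n$ matrices
with $(a',a)$ entry in $\HHH^{a'-a}(G,k)$. Hence $\lambda(M)\le L$.

The identity of $V_s$ gives an element of degree $-1$ from $V_s[a]$ to
$V_s[a+1]$. The class $\beta_s$ gives an element of degree
$n-\epsilon cw<0$ from $V_{s-1}[n-1]$ to $V_s$. Recalling that
$V_{c-1}=V_0$, we have a chain
\begin{multline}\label{eq:chain}
V_0\to\dots\to V_0[n-1]\xrightarrow{\ \beta_1\ }V_1\to\dots\to V_1[n-1]
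\xrightarrow{\ \beta_2\ }\cdots\\
\cdots\xrightarrow{\ \beta_{c-1}\ }V_{c-1}\to\dots\to V_{c-1}[n-1]
\end{multline}
of $c(n-1)+(c-1)=cn-1$ elements of $\cemm^*$, of which $c-1$ are in
$I^*$. Their product is not zero, by \eqref{eq:nonzero} and Lemma
\ref{lem:bgg}. So $\nu(M)\ge cn$. For $p=2$, Theorem \ref{thm:main}
gives $cdL\le\nu(M)\le cd\lambda(M)\le cdL$.
\end{proof}

\subsection{An indecomposable example}
For an elementary abelian $2$-group the summands in the last example
can be tied together without changing $\lambda$ or $\nu$. By Theorem
\ref{thm:growth}, rank two must be excluded.

\begin{thm}\label{thm:indec}
Let $G$ be an elementary abelian $2$-group of rank $c\ge3$ and let $k$
have characteristic two. For every $L\ge1$ there is an indecomposable
nonperiodic $kG$-module $M$ with $\lambda(M)=L$ and $\nu(M)=cL$.
\end{thm}

\begin{proof}
Take $m=1$ and $w\ge L^2+L$, and let
$\CF=\bigoplus\CV_s(a)$, the sum being over $0\le s\le c-2$ and
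$0\le a<L$. So $\Phi(\CF)$ is the module of Theorem \ref{thm:sharp}.
The module $M$ will be $\Phi(\CK)$, where $\CK$ is the kernel of a
surjection onto $\CF$ from a sum of line bundles.

\smallskip
\noindent\emph{The bundle $\CK$.}
Let $T$ be a large integer. For each $s$, with the notation of Lemma
\ref{lem:bundles}(2), consider the sections
\[
y_{ij}=\chi_j^{T-g_s}e_i,\qquad
v_{s,a}=\chi_1^{T-g_s-(a+1)L}\chi_2^{(a+1)L+a}e_1\quad(0\le a<L)
\]
of $\CV_s$. They have degrees $T$ and $T+a$, and the $y_{ij}$ generate
the sheaf $\CV_s$.

We claim that they satisfy no nontrivial relation in degrees less than
$T+L$. The coefficients of such a relation have degree less than $L$.
It has the form
\[
\chi_1^{T-g_s-L^2}\sigma_1+\sum_{j>1}\chi_j^{T-g_s}\sigma_j=0,
\]
where each $\sigma_j$ is a combination of the $e_i$ with coefficients
of degree less than $L^2+L\le q$. Embed $\CV_s$ in a sum of line
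bundles. For large $T$ no two of the $c$ terms have a monomial in
common, so every $\sigma_j$ is zero. By Lemma \ref{lem:bundles}(2) the
coefficient of each $e_i$ in each $\sigma_j$ is zero. Finally, the
contributions of $y_{11},v_{s,0},\dots,v_{s,L-1}$ to the coefficient of
$e_1$ in $\sigma_1$ have their exponents of $\chi_1$ in disjoint
intervals. This proves the claim.

For $0\le a\le L$, let $N_{s,a}$ be the graded $S$-module of sections
of $\CV_s$ generated by the $y_{ij}$ and the $v_{s,b}$ with $b<a$. In
the module of sections of $\CF$, let
\[
N'=\bigoplus_{s,\ a<L}N_{s,a}(a),\qquad v=(v_{s,a})_{s,a},\qquad
N=N'+Sv.
\]
The element $v$ has degree $T$, and all the given generators of $N$
have degrees between $T-L+1$ and $T$. They define an exact sequence of
nonzero vector bundles
\[
0\longrightarrow\CK\longrightarrow\CW\longrightarrow\CF
\longrightarrow0,
\]
where $\CW$ is a sum of bundles $\CO(-l)$ with $T-L<l\le T$. Let
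$\delta\in\Ext^1(\CF,\CK)$ be its class. The claim shows that
$\HHH^0(\CK(T))=0$, so that $\Hom(\CW,\CK)=0$. For $T$ large, Serre
vanishing and duality give
\begin{equation}\label{eq:vanish}
\Hom(\CF,\CW)=0,\quad\Ext^1(\CF,\CW)=0,\quad
\Ext^1(\CW,\CF(L-1-cw))=0.
\end{equation}
It is the second of these that requires $c\ge3$.

\smallskip
\noindent\emph{The endomorphisms of $\CK$.}
By \eqref{eq:vanish}, an endomorphism of $\CK$ extends uniquely to
$\CW$, and so induces an endomorphism $\varphi$ of $\CF$ that preserves
$N$. Since $\Hom(\CW,\CK)=0$, this embeds the ring $\End(\CK)$ in
$\End(\CF)$. By Lemma \ref{lem:bundles}(1), $\varphi$ has scalars
$\kappa_{s,a}$ on the diagonal, and its other nonzero entries are forms
mapping $\CV_s(b)$ to $\CV_s(a)$ with $b<a$. These other entries send
$v$ into $N'$. Therefore $(\kappa_{s,a}v_{s,a})_{s,a}\in N'+kv$. By the
claim $v_{s,a}\notin N_{s,a}$, so the $\kappa_{s,a}$ are all equal.
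Thus $\End(\CK)$ is local and has Loewy length at most $L$.

Let $M=\Phi(\CK)$, chosen without projective summands. By Lemma
\ref{lem:bgg} it has no periodic summand and
$\hcem^0/I^0\cong\End(\CK)$. As $I^0$ is nilpotent, $M$ is
indecomposable, and $\lambda(M)\le L$.

\smallskip
\noindent\emph{A nonzero product.}
Call $\tilde\xi\in\Ext^i(\CK,\CK(t))$ a lift of
$\xi\in\Ext^i(\CF,\CF(t))$ if $\tilde\xi\delta=\delta\xi$. A map
$\CF\to\CF(t)$ that preserves $N$ is covered by a map $\CW\to\CW(t)$,
and so has a lift. This applies to the identity maps in the chain
\eqref{eq:chain}, with $n=L$, because $N_{s,a}+Sv_{s,a}=N_{s,a+1}$. It
applies also to the map $\gamma$ from the summand $\CV_0(L-1)$ to the
summand $\CV_0$ given by multiplication by $\omega$. Indeed
$q-1\ge L^2$, so that $\omega N_{0,L}\subseteq N_{0,0}$. The classes
$\beta_s$ in the chain lie in $\Ext^1(\CF,\CF(L-1-cw))$. By
\eqref{eq:vanish}, $\beta_s=h_s\delta$ for a map
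$h_s:\CK\to\CF(L-1-cw)$, and we choose the lift
$\tilde\beta_s=\delta h_s$.

Let $\pi=\pi'\beta_1\pi''$ be the product of the chain, and let
$\tilde\pi=\tilde\pi'\tilde\beta_1\tilde\pi''$ be the product of the
lifts. With $h=\pi'h_1\tilde\pi''$ we have
\[
\tilde\gamma\tilde\pi=\delta(\gamma h)\qquad\text{and}\qquad
\gamma\pi=(\gamma h)\delta .
\]
The trace of a composite of two $\Ext$ classes between vector bundles
does not depend, up to sign, on the order of composition. So by
\eqref{eq:nonzero},
\[
\tr(\tilde\gamma\tilde\pi)=\tr(\gamma\pi)=
\omega\,\beta_{c-1}\cdots\beta_1\ne0 .
\]
Hence $\Phi(\tilde\pi)$ is a nonzero product of $cL-1$ elements of
negative degree in $\wExt^*_{kG}(M,M)$. Theorem \ref{thm:main} now
gives $cL\le\nu(M)\le c\lambda(M)\le cL$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} does not extend to the ideal generated by
$\cemm^*$, even for indecomposable modules. If $L\ge2$, then one of the
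factors of $\tilde\pi$ is a nonzero map $\xi:\CK\to\CK(-1)$. For large
$t$ the bundle $\CK^\vee\otimes\CK(t)$ is globally generated, so there
is a map $\eta:\CK\to\CK(t)$ with $\tr(\eta\xi)\ne0$. Then $\eta\xi$ is
not nilpotent.
\end{rem}

\end{document}
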